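\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\ri{\mathrm{i}}
\def\bR{\mathbb{R}}
\def\fB{\mathfrak{B}}
\def\cD{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Schauder estimates for two touching disks]
{A short proof of the Schauder estimate for a composite with two touching disks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Dong and Zhang that weak
solutions of
\begin{equation*}
\dv(a\nabla u)=\dv f
\end{equation*}
in the plane are piecewise $C^{n+1,\gamma}$ when $a$ and $f$ are piecewise
$C^{n,\gamma}$ with respect to two touching disks. For piecewise constant $a$,
we add to $u$ one reflected copy of itself for each disk and obtain a solution
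of Poisson's equation. We then recover $u$ by summing one geometric series. The
argument takes place in an arbitrarily small neighborhood of the touching point
and does not use the Green's function of the operator.
\end{abstract}

\maketitle

\section{Introduction}

We study the regularity of weak solutions to
\begin{equation}\label{eq1.1}
\dv(a(x)\nabla u)=\dv f\quad\text{in }\cD,
\end{equation}
where $\cD\subset\bR^2$ is bounded and open, and $a$ and the vector field $f$
may jump across two tangent circles. Given $r_1,r_2>0$, write
\begin{equation*}
\fB_1=B_{r_1}(0,r_1),\qquad \fB_2=B_{r_2}(0,-r_2),\qquad
\fB_0=\bR^2\setminus\overline{\fB_1\cup\fB_2}.
\end{equation*}
The basic case is
\begin{equation}\label{eq1.2}
a=\chi_{\fB_0}+a_1\chi_{\fB_1}+a_2\chi_{\fB_2}
\end{equation}
with constants $a_1,a_2>0$. It describes the antiplane shear of a material
reinforced by two fibers in contact. The difficulty is at the origin, where
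$\fB_0$ has two cusps.

For $f=0$ and two identical fibers, Bonnetier and Vogelius \cite{BV} showed that
$\nabla u$ is bounded. Gradient bounds and piecewise $C^{1,\beta}$ estimates for
inclusions of general shape are due to Li and Vogelius \cite{LV} for equations,
and to Li and Nirenberg \cite{LN} for systems. For two identical unit disks, it
was also proved in \cite{LV} that solutions of the homogeneous equation in a
sufficiently large ball $B_{R_0}$ are piecewise smooth, and it was asked whether
$R_0$ really has to be large. Dong and Zhang \cite{DZ} answered this question
with the following theorem.

\begin{theorem}\label{thm1}
Let $a$ be given by \eqref{eq1.2} with $r_1=r_2=1$ and $a_1=a_2$, and let
$R_0>2$. If $u\in H^1(B_{R_0})$ solves $\dv(a\nabla u)=0$, then $u$ is
$C^\infty$ on $\overline{\fB_1}$, on $\overline{\fB_2}$, and on
$K\setminus(\fB_1\cup\fB_2)$ for every compact $K\subset B_{R_0}$.
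\end{theorem}

Their main result is a Schauder estimate in an arbitrary domain. The piecewise
H\"older norms $\|\cdot\|^*$ in its statement are defined in Section \ref{sec2}.

\begin{theorem}\label{thm2}
Let $r_1,r_2,a_1,a_2>0$, let $n\ge0$ be an integer, and let $\gamma\in(0,1)$.
Suppose that $a$ is given by \eqref{eq1.2}, that $f$ is piecewise $C^{n,\gamma}$
in $\cD$, and that $u\in H^1_{\rm loc}(\cD)$ solves \eqref{eq1.1}. Then $u$ is
piecewise $C^{n+1,\gamma}$ in $\cD$. For every open $\cD'\Subset\cD$,
\begin{equation}\label{eq1.3}
\|u\|^*_{n+1,\gamma;\cD'}\le C\big(\|u\|_{L^2(\cD)}+\|f\|^*_{n,\gamma;\cD}\big),
\end{equation}
where $C$ is independent of $u$ and $f$. In particular, $u$ is piecewise smooth
when $f=0$.
\end{theorem}

In \cite{DZ}, Theorem \ref{thm1} is obtained by inverting an infinite matrix to
show that certain explicit solutions form a Schauder basis. The proof of
Theorem \ref{thm2} combines an expansion of this type, a Green's function given
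by nine formulas, and a conformal reduction to equal radii. Later work on two
nearly touching disks tracks the dependence on the gap and on $a_1,a_2$. It uses
a Green's function (Dong and Li \cite{DL}, Dong and Yang \cite{DY}) or the
spectrum of the Neumann--Poincar\'e operator (Ji and Kang \cite{JK}). Gong and
Li \cite{GL} treat two spheres through a system of reflected harmonic fields.
Higher regularity for general systems and interfaces was established, by much
longer arguments, by Dong and Xu \cite{DX} and by Kim \cite{Kim}.

Our aim is a direct proof of Theorem \ref{thm2}, which contains
Theorem \ref{thm1}. Let $\sigma_j$ be the inversion in $\partial\fB_j$, and let
$u_j$ equal $u$ in $\fB_j$ and $u\circ\sigma_j$ outside $\fB_j$. A single choice
of test function shows that, near the origin,
\begin{equation}\label{eq1.4}
h=u+\frac{a_1-1}{2}\,u_1+\frac{a_2-1}{2}\,u_2
\end{equation}
solves $\Delta h=\dv F$, where $F$ is as regular as $f$. This equation has no
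discontinuous coefficient, so the two circles can be treated separately. In
$\fB_1$, the relation \eqref{eq1.4} reduces to $u=g+q\,u\circ T$, where $g$ is
built from $h$, $|q|<1$, and $T=\sigma_1\circ\sigma_2$. The derivatives of the
iterates of $T$ grow polynomially, and the theorem follows. The only substantial
results we quote for this proof are the Schauder estimates for the Laplacian and
Whitney's extension theorem.

Several ingredients have precedents. Repeated inversion is the classical method
of images, which is used for this problem in \cite{BV,LV,AKL,DZ,DL}. The
polynomial bound for the iterates of $T$ appears in \cite{DZ,DL}. When $f=0$,
the function $h$ is the real part of the auxiliary holomorphic function in
Mityushev's method of functional equations for circular inclusions; see
\cite{MR} and \cite[Section 3]{Mit}. What we add is a weak form of that
construction which admits the data $f$, together with the observation that it
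can be carried out in a small ball around the touching point. Thus we work with
the given solution throughout. No global solution has to be constructed, and the
homogeneous equation needs no separate treatment.

The extension to variable coefficients, \cite[Corollary 1.3]{DZ}, follows by
perturbation. We include a complete proof.

\begin{corollary}\label{cor3}
Theorem \ref{thm2} remains true if \eqref{eq1.2} is replaced by the assumption
that $a$ is piecewise $C^{n,\gamma}$ in $\cD$ and $0<\lambda\le a\le\Lambda$,
except that the last assertion then requires $a$ to be piecewise smooth.
\end{corollary}

Section \ref{sec2} fixes the notation and treats Poisson's equation. Theorems
\ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and
Corollary \ref{cor3} in Section \ref{sec4}.

\section{Notation and preliminary results}\label{sec2}

We identify $(x_1,x_2)$ with $z=x_1+\ri x_2$ and write $B_\rho=B_\rho(0)$. For
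an open set $G$, let
\begin{equation*}
\|v\|_{m,\gamma;G}=\sum_{|\mu|\le m}\Big(\sup_G|D^\mu v|
+\sup_{\substack{x,y\in G\\ x\ne y}}
\frac{|D^\mu v(x)-D^\mu v(y)|}{|x-y|^\gamma}\Big),
\qquad
\|v\|^*_{m,\gamma;G}=\sum_{j=0}^2\|v\|_{m,\gamma;G\cap\fB_j}.
\end{equation*}
The first norm defines $C^{m,\gamma}(G)$. We call $v$ \emph{piecewise
$C^{m,\gamma}$ in $G$} if $\|v\|^*_{m,\gamma;G'}<\infty$ for every open
$G'\Subset G$. This is a local property. It means that $v$ is $C^{m,\gamma}$ up
to the circles in each of the three regions. In particular, the derivatives of
$v|_{\fB_0}$ have the same limits at the origin through both cusps.

The centers of the disks are $c_1=\ri r_1$ and $c_2=-\ri r_2$. Since
$|c_j|=r_j$, the inversions are
\begin{equation}\label{eq2.1}
\sigma_j(z)=c_j+\frac{r_j^2}{\bar z-\bar c_j}=\frac{c_j\bar z}{\bar z-\bar c_j}.
\end{equation}
Hence $|\sigma_j(z)|=r_j|z|/|z-c_j|\le|z|$ for $z\notin\fB_j$, and so
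\begin{equation}\label{eq2.2}
\sigma_j\big(B_\rho\setminus\overline{\fB_j}\big)\subset B_\rho\cap\fB_j
\quad\text{for every }\rho>0.
\end{equation}
For $\sigma=\sigma_j$ and a vector field $V$, set
$\sigma^*V=(D\sigma)^{t}(V\circ\sigma)$. Because
$D\sigma(D\sigma)^t=|\det D\sigma|\,I$, a change of variables gives
\begin{equation}\label{eq2.3}
\int_E\sigma^*V\cdot\sigma^*W=\int_{\sigma(E)}V\cdot W,
\qquad\text{while}\qquad \sigma^*\nabla v=\nabla(v\circ\sigma).
\end{equation}

We begin with an extension lemma for the region with cusps.

\begin{lemma}\label{lem1}
Let $\rho<\min(r_1,r_2)$, and let $F$ be piecewise $C^{n,\gamma}$ in a
neighborhood of $\overline{B_\rho}$. Then some $F_0\in C^{n,\gamma}(\bR^2)$
agrees with $F$ in $B_\rho\cap\fB_0$.
\end{lemma}

\begin{proof}
The derivatives of $F|_{\fB_0}$ up to order $n$ extend continuously to the
compact set $K=\overline{B_\rho}\setminus(\fB_1\cup\fB_2)$. Let $p_y$ be the
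corresponding Taylor polynomial of order $n$ at $y\in K$. By Whitney's theorem
\cite[Chapter VI, Theorem 4]{St}, the extension exists provided that
\begin{equation*}
|D^\mu(F-p_y)(x)|\le C|x-y|^{n+\gamma-|\mu|}\quad\text{for }x,y\in K,\ |\mu|\le n.
\end{equation*}
In the segment from $y$ to $x$, replace each chord of $\fB_1$ or $\fB_2$ by the
shorter arc with the same endpoints. This gives a path in $K$ of length at most
$\frac\pi2|x-y|$. On this path the derivatives of $F-p_y$ of order $n$ are
bounded by $C|x-y|^\gamma$, and those of lower order vanish at $y$. Integrating
$n-|\mu|$ times along the path gives the inequality.
\end{proof}

Besides the interior Schauder estimate, we use its boundary version in the
following form.

\smallskip
\noindent{\bf (S)} \emph{Suppose that $w\in H^1$ solves $\Delta w=\dv F$ on one
side of a smooth open arc, and that $F$ is $C^{n,\gamma}$ up to the arc. If
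either $w=0$ or $(\nabla w-F)\cdot\nu=0$ holds weakly on the arc, then $w$ is
locally $C^{n+1,\gamma}$ up to the arc.}
\smallskip

For the Dirichlet condition, see \cite[Sections 6.4 and 8.11]{GT}. The conormal
case reduces to it: locally $\nabla w-F=\nabla^\perp\psi$, where $\psi=0$ on the
arc and $\Delta\psi=\dv F^\perp$.

The next lemma is the classical regularity theorem for a single interface; see
\cite{Zh} for a proof with variable coefficients. Theorem \ref{thm2} needs only
the case in which $b$ is constant on each side, and we recall the argument in
that case. A similar splitting is used in \cite[Lemma 2.3]{GL}.

\begin{lemma}\label{lem2}
Let $\fB$ be $\fB_1$ or $\fB_2$, and let $G$ be open. Suppose that
$b\ge\lambda>0$ and $F$ are of class $C^{n,\gamma}$ in $G'\cap\fB$ and in
$G'\setminus\overline\fB$ for every open $G'\Subset G$. If
$v\in H^1_{\rm loc}(G)$ solves $\dv(b\nabla v)=\dv F$, then $v$ is of class
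$C^{n+1,\gamma}$ in the same sets.
\end{lemma}

\begin{proof}[Proof when $b=b_+$ in $\fB$ and $b=b_-$ outside, with $b_\pm$ constant]
It is enough to work near a point of $G\cap\partial\fB$. Let $\sigma$ be the
inversion in $\partial\fB$, and let $N=\sigma(N)$ be a small neighborhood of the
point. In $N\cap\fB$, put $\tilde v=v\circ\sigma$ and $\tilde F=\sigma^*F$. By
\eqref{eq2.3},
\begin{equation*}
\Delta(v-\tilde v)=\dv\big(F/b_+-\tilde F/b_-\big)\ \text{ in }N\cap\fB,
\qquad v-\tilde v=0\ \text{ on }N\cap\partial\fB.
\end{equation*}
Given $\varphi\in C_0^\infty(N)$, test the equation with the function equal to
$\varphi$ in $\fB$ and to $\varphi\circ\sigma$ outside. By \eqref{eq2.3} again,
\begin{equation*}
\int_{N\cap\fB}\big(\nabla(b_+v+b_-\tilde v)-F-\tilde F\big)\cdot\nabla\varphi=0.
\end{equation*}
By (S), both $v-\tilde v$ and $b_+v+b_-\tilde v$ are $C^{n+1,\gamma}$ up to
$\partial\fB$. Hence so are $v$ and $\tilde v$.
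\end{proof}

For the Laplacian, the tangency of the circles causes no difficulty.

\begin{lemma}\label{lem3}
If $F$ is piecewise $C^{n,\gamma}$ in an open set $G$ and
$h\in H^1_{\rm loc}(G)$ solves $\Delta h=\dv F$, then $h$ is piecewise
$C^{n+1,\gamma}$ in $G$.
\end{lemma}

\begin{proof}
Away from the origin this is Lemma \ref{lem2}. In a small ball
$B_\rho\Subset G$, take $F_0$ from Lemma \ref{lem1} and set
$F_j=\chi_{\fB_j}(F-F_0)$ for $j=1,2$. Then $F=F_0+F_1+F_2$, and each summand
jumps across at most one circle. Let $h_j\in H^1_0(B_\rho)$ solve
$\Delta h_j=\dv F_j$ for $j=0,1,2$. Lemma \ref{lem2} applies to each $h_j$, and
$h-h_0-h_1-h_2$ is harmonic.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

In this section $a$ is given by \eqref{eq1.2}. Suppose that $u$ solves
\eqref{eq1.1} and that $B_R\Subset\cD$ with $R<\min(r_1,r_2)$, so that
$\sigma_1$ and $\sigma_2$ are smooth on $\overline{B_R}$. By \eqref{eq2.2}, the
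function
\begin{equation*}
u_j=\begin{cases}u&\text{in }B_R\cap\fB_j,\\
u\circ\sigma_j&\text{in }B_R\setminus\overline{\fB_j}\end{cases}
\qquad (j=1,2)
\end{equation*}
is well defined. It belongs to $H^1(B_R)$ because $\sigma_j$ fixes
$\partial\fB_j$ pointwise. The following identity is the key to the proof.

\begin{proposition}\label{prop}
The function $h$ in \eqref{eq1.4} satisfies $\Delta h=\dv F$ in $B_R$, where
\begin{equation}\label{eq3.1}
F=f+\sum_{j=1}^2\frac{a_j-1}{2a_j}
\big(\chi_{B_R\setminus\fB_j}\,\sigma_j^*f-\chi_{\fB_j}f\big).
\end{equation}
\end{proposition}

\begin{proof}
For $\varphi\in C_0^\infty(B_R)$, define
\begin{equation*}
\Phi=\varphi+\sum_{j=1}^2\frac{a_j-1}{2a_j}\,
\chi_{\fB_j}\,(\varphi\circ\sigma_j-\varphi).
\end{equation*}
Since $\varphi\circ\sigma_j-\varphi$ vanishes on $\partial\fB_j$, the function
$\Phi$ is Lipschitz. It has compact support in $B_R$ because $|\sigma_j(z)|\le|z|$
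for $z\notin\fB_j$. We have $\Phi=\varphi$ in $\fB_0$, and
\begin{equation*}
a_j\Phi=\varphi+\frac{a_j-1}{2}(\varphi+\varphi\circ\sigma_j)\quad\text{in }\fB_j.
\end{equation*}
Moreover, \eqref{eq2.3} shows that, for $V=\nabla u$ and for $V=f$,
\begin{equation*}
\int_{\fB_j}V\cdot\nabla(\varphi\circ\sigma_j)
=\int_{B_R\setminus\fB_j}\sigma_j^*V\cdot\nabla\varphi.
\end{equation*}
Therefore,
\begin{align*}
\int a\nabla u\cdot\nabla\Phi
&=\int\nabla u\cdot\nabla\varphi+\sum_{j=1}^2\frac{a_j-1}{2}
\int_{\fB_j}\nabla u\cdot\nabla(\varphi+\varphi\circ\sigma_j)\\
&=\int\nabla u\cdot\nabla\varphi+\sum_{j=1}^2\frac{a_j-1}{2}
\int\nabla u_j\cdot\nabla\varphi=\int\nabla h\cdot\nabla\varphi,
\end{align*}
and $\int f\cdot\nabla\Phi=\int F\cdot\nabla\varphi$. The two left-hand sides
are equal by \eqref{eq1.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{lem2} gives the regularity in $\cD\setminus\{0\}$, so we assume that
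$0\in\cD$ and take $R$ as above. Fix $\rho<R$ and write $E_j=B_\rho\cap\fB_j$
for $j=0,1,2$.

{\bf Step 1: regularity of $h$.} By \eqref{eq2.2}, the term $\sigma_j^*f$ in
\eqref{eq3.1} involves only the values of $f$ in $B_R\cap\fB_j$. Hence $F$ is
piecewise $C^{n,\gamma}$ in $B_R$. Proposition \ref{prop} and Lemma \ref{lem3}
give $h\in C^{n+1,\gamma}(E_j)$ for $j=0,1,2$.

{\bf Step 2: an equation for $u$ in $E_1$.} Written out in the three regions,
\eqref{eq1.4} reads
\begin{align}
h&=\tfrac{a_1+1}{2}\,u+\tfrac{a_2-1}{2}\,u\circ\sigma_2
&&\text{in }E_1,\label{eq3.2}\\
h&=\tfrac{a_2+1}{2}\,u+\tfrac{a_1-1}{2}\,u\circ\sigma_1
&&\text{in }E_2,\label{eq3.3}\\
h&=u+\tfrac{a_1-1}{2}\,u\circ\sigma_1+\tfrac{a_2-1}{2}\,u\circ\sigma_2
&&\text{in }E_0.\label{eq3.4}
\end{align}
By \eqref{eq2.2}, $\sigma_1$ maps $E_0\cup E_2$ into $E_1$, and $\sigma_2$ maps
$E_0\cup E_1$ into $E_2$. In particular, $T=\sigma_1\circ\sigma_2$ maps $E_1$
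into itself. Let $\alpha_j=(a_j-1)/(a_j+1)$ and $q=\alpha_1\alpha_2$, so that
$|q|<1$. Compose \eqref{eq3.3} with $\sigma_2$, multiply by $\alpha_2$, and
subtract the result from \eqref{eq3.2}. This gives
\begin{equation}\label{eq3.5}
u=g+q\,u\circ T\ \text{ in }E_1,\quad\text{where}\quad
g=\tfrac{2}{a_1+1}\,(h-\alpha_2\,h\circ\sigma_2)\in C^{n+1,\gamma}(E_1).
\end{equation}

{\bf Step 3: iteration.} By \eqref{eq2.1}, $1/\sigma_j(z)=1/c_j+1/\bar z$. Thus
$1/T(z)=1/z-\ri\tau$ with $\tau=1/r_1+1/r_2$, and the iterates of $T$ satisfy
\begin{equation*}
T^k(z)=\frac{z}{1-\ri k\tau z},\qquad
\Big|\frac{d^m}{dz^m}T^k(z)\Big|
=\frac{m!\,(k\tau)^{m-1}}{|1-\ri k\tau z|^{m+1}}\quad(m\ge1).
\end{equation*}
In $E_1$ we have $x_2>0$, and hence
$1\le|1-\ri k\tau z|\le1+k\tau\rho$. The lower bound, the chain rule, and the
convexity of $E_1$ give
\begin{equation}\label{eq3.6}
\|g\circ T^k\|_{n+1,\gamma;E_1}\le C(1+k)^{n+1}\|g\|_{n+1,\gamma;E_1},
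\end{equation}
with $C$ independent of $k$. The upper bound and a change of variables give
\begin{equation}\label{eq3.7}
\|u\circ T^k\|_{L^2(E_1)}\le(1+k\tau\rho)^2\|u\|_{L^2(E_1)}.
\end{equation}
Iterating \eqref{eq3.5}, we obtain
\begin{equation*}
u=\sum_{k=0}^{N-1}q^k\,g\circ T^k+q^N\,u\circ T^N\quad\text{in }E_1.
\end{equation*}
As $N\to\infty$, the last term tends to zero in $L^2(E_1)$ by \eqref{eq3.7}, and
the sum converges in $C^{n+1,\gamma}(E_1)$ by \eqref{eq3.6}. Hence
$u\in C^{n+1,\gamma}(E_1)$. Now \eqref{eq3.3} gives $u\in C^{n+1,\gamma}(E_2)$,
and then \eqref{eq3.4} gives $u\in C^{n+1,\gamma}(E_0)$. Thus $u$ is piecewise
$C^{n+1,\gamma}$ in $\cD$.

Finally, by Caccioppoli's inequality, the pairs $(u,f)$ that solve \eqref{eq1.1}
and have finite norm $\|u\|_{L^2(\cD)}+\|f\|^*_{n,\gamma;\cD}$ form a Banach
space. The closed graph theorem, applied to $(u,f)\mapsto u|_{\cD'}$, yields
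\eqref{eq1.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm2} with $\cD=B_{R_0}$, $f=0$, and every $n$. The condition
$R_0>2$ serves only to ensure that the closed disks lie in $\cD$.
\end{proof}

\section{Equations with variable coefficients}\label{sec4}

We freeze the coefficient at the origin in each region. The error is then
handled by a Neumann series that converges both in $L^2$ and in the piecewise
H\"older norm.

\begin{proof}[Proof of Corollary \ref{cor3}]
By Lemma \ref{lem2}, $u$ is piecewise $C^{n+1,\gamma}$ in $\cD\setminus\{0\}$,
so we assume that $0\in\cD$. In each $\fB_j$, let $\bar a$ be the limit of
$a|_{\fB_j}$ at the origin. After dividing the equation by a constant, we may
assume that $\bar a$ has the form \eqref{eq1.2}.

Fix a ball $B\Supset\fB_1\cup\fB_2$. Let $X$ be the Banach space of vector
fields with finite norm $\|V\|_X=\|V\|^*_{n,\gamma;B}$. For $V\in L^2(B)$, set
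$SV=\nabla w$, where $w\in H^1_0(B)$ solves $\dv(\bar a\nabla w)=\dv V$. The
operator $S$ is bounded on $L^2(B)$. It maps $X$ into $X$, by Theorem \ref{thm2}
in the interior and by (S) near $\partial B$. Hence it is bounded on $X$ by the
closed graph theorem. Let $M$ bound both operator norms.

Choose $\zeta\in C_0^\infty(B\cap\cD)$, equal to $1$ near the origin, with
$0\le\zeta\le1$ and with support so small that $\omega=\zeta(\bar a-a)$
satisfies $|\omega|\le1/(4M)$. Put $PV=S(\omega V)$. Then
$\|PV\|_{L^2}\le\frac14\|V\|_{L^2}$.

Let $\|V\|_n$ be the sum of the suprema of the derivatives of $V$ of order at
most $n$ over the three sets $B\cap\fB_j$. Integration along paths as in
Lemma \ref{lem1} shows that $\|V\|_n$ controls the H\"older seminorms of the
derivatives of order less than $n$. The Leibniz rule therefore gives
\begin{equation*}
\|PV\|_X\le\tfrac14\|V\|_X+C\|V\|_n.
\end{equation*}
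By the Arzel\`a--Ascoli theorem, bounded subsets of $X$ are precompact for
$\|\cdot\|_n$. Hence $\|V\|_n\le\delta\|V\|_X+C_\delta\|V\|_{L^2}$ for every
$\delta>0$, and so
\begin{equation*}
\|PV\|_X\le\tfrac12\|V\|_X+C_1\|V\|_{L^2}.
\end{equation*}
It follows that $P$ has norm at most $\frac12$ with respect to the equivalent
norm $\|V\|_X+4C_1\|V\|_{L^2}$ on $X$. Thus $I-P$ is invertible both on $L^2(B)$
and on $X$.

Now let $v=\eta u\in H^1_0(B)$, where $\eta$ is a smooth cutoff function that
equals $1$ near the origin and is supported where $\zeta=1$. Then
\begin{equation*}
\dv(a\nabla v)=\dv(\eta f+au\nabla\eta)+\psi,\qquad
\psi=(a\nabla u-f)\cdot\nabla\eta.
\end{equation*}
Since $\nabla\eta$ vanishes near the origin, $au\nabla\eta$ and $\psi$ are
piecewise $C^{n,\gamma}$ in $\bR^2$ and have compact support. Let
$p\in H^2_{\rm loc}(\bR^2)$ be the Newtonian potential of $\psi$.
Lemma \ref{lem3}, applied to $\Delta D_ip=D_i\psi$, gives $\nabla p\in X$. Hence
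\begin{equation*}
\dv(\bar a\nabla v)=\dv(W+\omega\nabla v),\qquad
W=\eta f+au\nabla\eta+\nabla p\in X.
\end{equation*}
In other words, $(I-P)\nabla v=SW\in X$. This equation has a solution in $X$ and
only one solution in $L^2(B)$, so $\nabla v\in X$. Since $u=v$ near the origin,
$u$ is piecewise $C^{n+1,\gamma}$ in $\cD$. The estimate \eqref{eq1.3} follows
from the closed graph theorem as before.
\end{proof}

\end{document}
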